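# A SHORT PROOF OF THE CONVERGENCE RATE OF LINEAR TWO-TIME-SCALE STOCHASTIC APPROXIMATION

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Konda and Tsitsiklis [*Ann. Appl. Probab.* **14** (2004) 796–819] on the asymptotic covariance of linear two-time-scale iterations, under its original assumptions. The rescaled second moments obey a linear recursion that is block diagonally dominant in a weighted maximum norm, and such a recursion converges whatever the relative sizes of its steps. The iterates need not be decoupled, and one argument covers both a vanishing and a small positive step-size ratio. The reduction to a single time-scale and asymptotic normality follow as consequences.

*AMS subject classification.* 62L20.
*Key words and phrases.* Stochastic approximation, two-time-scales, weighted maximum norm.

**1. Introduction.** A two-time-scale stochastic approximation method [Borkar (1997)] solves a pair of equations from noisy measurements by moving one group of unknowns much more slowly than the other. For linear equations, it takes the form

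$$\theta_{k+1}=\theta_k+\beta_k(b_1-A_{11}\theta_k-A_{12}r_k+V_k),\tag{1.1}$$

$$r_{k+1}=r_k+\gamma_k(b_2-A_{21}\theta_k-A_{22}r_k+W_k),\tag{1.2}$$

where $V_k$ and $W_k$ are noise terms and $\beta_k/\gamma_k$ tends to a small limit $\varepsilon\ge0$. The main theorem of Konda and Tsitsiklis (2004) states that the suitably scaled second moments of the errors converge. It also identifies the limits when $\varepsilon=0$ and asserts their continuity as $\varepsilon\downarrow0$.

The difficulty is that each iterate feeds into the other. For $\varepsilon=0$, Konda and Tsitsiklis cut this loop by a time-varying change of variables. It is generated by a nonlinear matrix recursion of Riccati type, which must first be shown to be well defined and to converge. They then treat three covariance recursions in turn, using a lemma quoted from Polyak (1976). For $\varepsilon>0$, they outline a separate argument based on single-time-scale theory.

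The same change of variables underlies the finite-time bounds of Kaledin, Moulines, Naumov, Tadic and Wai (2020) and of Kong, Zeng, Doan and Srikant (2025). The latter paper and Haque, Khodadadian and Maguluri (2024) recover the limits for $\varepsilon=0$, with error estimates, for power-law step-sizes. Mokkadem and Pelletier (2006) and Han, Li, Liang and Zhang (2024) instead remove the fast variable from the slow iteration. Under further conditions on the step-sizes, they obtain central limit theorems for nonlinear iterations; these limit laws do not determine the cross-covariance at order $\beta_k$.

We show that the loop can be left in place. An exact identity for the second moments gives a linear recursion in three blocks, each with its own step-size. Its coefficient matrix has a limit that is block triangular when $\varepsilon=0$, and nearly so when $\varepsilon$ is small. After a fixed weighting of the blocks, such a matrix is block diagonally dominant. Dominance is a property of each block row separately, so it survives multiplying the rows by step-sizes of different orders. The whole proof is therefore one identity and one application of an elementary deterministic lemma, which we prove in full. It needs no Riccati recursion, no preliminary moment estimate and no result from stochastic approximation theory.

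Several ingredients have precedents. The scalings and the triangular limit equations are those of Konda and Tsitsiklis, who also deduce continuity in $\varepsilon$ from a smoothly varying linear equation. The closest later work concerns constant step-sizes. Kwon, Dotson, Chen and Xie (2025) obtain upper bounds, in the coordinates used here, from potential functions that combine the three moment blocks. Madhusudanarao and Singh (2026) observe that the rescaled stationary covariance equation is polynomial in the step-size ratio and triangular at zero. Finally, our lemma adapts the weighted maximum norm argument from the theory of asynchronous iterations [Bertsekas and Tsitsiklis (1989) and Tsitsiklis (1994)]. Our contribution is to apply that argument to the coupled covariance recursion, where it replaces the decoupling.

Section 2 contains the covariance theorem and the reduction to a single time-scale, numbered as in Konda and Tsitsiklis (2004). Section 3 deduces asymptotic normality. The deterministic lemma is in the Appendix.

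As for notation, a prime denotes transposition, $\operatorname{Sym}(X)=X+X'$, and $|\cdot|$ is the Euclidean norm or its operator norm. A matrix or linear map is Hurwitz if its spectrum lies in the open left half-plane.

**2. Linear iterations.** Let $\theta_k\in\mathbf R^n$ and $r_k\in\mathbf R^m$ follow (1.1) and (1.2). We take $(\theta_0,r_0)$ to be square integrable, so that the moments below are defined. Put

$$\Delta=A_{11}-A_{12}A_{22}^{-1}A_{21}.$$

The following hypotheses are those of Konda and Tsitsiklis (2004). The first three concern the noise and the step-sizes.

ASSUMPTION 2.1. The vectors $(\theta_0,r_0)$ and $U_k=(V_k,W_k)$, $k\ge0$, are mutually independent, with

$$E[U_k]=0,\qquad E[U_kU_k']=\Gamma=\begin{bmatrix}\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&\Gamma_{22}\end{bmatrix}.$$

ASSUMPTION 2.2. Each of $\{\beta_k\}$ and $\{\gamma_k\}$ is a nonrandom, nonincreasing sequence of positive numbers with limit zero and infinite sum.

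ASSUMPTION 2.3. The ratio $\beta_k/\gamma_k$ has a finite limit $\varepsilon\ge0$.

The other two provide stability, before and after rescaling.

ASSUMPTION 2.4. Both $-A_{22}$ and $-\Delta$ are Hurwitz.

ASSUMPTION 2.5. The differences $\beta_{k+1}^{-1}-\beta_k^{-1}$ have a finite limit $\bar\beta\ge0$, and $-\bar\Delta$ is Hurwitz, where $\bar\Delta=\Delta-(\bar\beta/2)I$. In the case $\varepsilon=0$, we also have $\gamma_{k+1}^{-1}-\gamma_k^{-1}\to0$.

Let $(\theta^*,r^*)$ solve $A_{i1}\theta+A_{i2}r=b_i$, $i=1,2$. The errors are

$$\hat\theta_k=\theta_k-\theta^*,\qquad \hat r_k=r_k-A_{22}^{-1}(b_2-A_{21}\theta_k),$$

and their scaled second moments are

$$\Sigma_{11}^k=\beta_k^{-1}E[\hat\theta_k\hat\theta_k'],\qquad \Sigma_{12}^k=(\Sigma_{21}^k)'=\beta_k^{-1}E[\hat\theta_k\hat r_k'],\qquad \Sigma_{22}^k=\gamma_k^{-1}E[\hat r_k\hat r_k'].$$

THEOREM 2.6. *Suppose that Assumptions 2.1–2.5 hold. There is an $\varepsilon_0>0$, depending only on the $A_{ij}$ and $\bar\beta$, such that the limits $\Sigma_{ij}^{(\varepsilon)}=\lim_k\Sigma_{ij}^k$ exist whenever $0\le\varepsilon<\varepsilon_0$. For $\varepsilon=0$, they form the only solution, with $S_{21}=S_{12}'$, of*

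$$\Delta S_{11}+S_{11}\Delta'-\bar\beta S_{11}+A_{12}S_{21}+S_{12}A_{12}'=\Gamma_{11},\tag{2.1}$$

$$A_{12}S_{22}+S_{12}A_{22}'=\Gamma_{12},\tag{2.2}$$

$$A_{22}S_{22}+S_{22}A_{22}'=\Gamma_{22}.\tag{2.3}$$

*Moreover, $\Sigma_{ij}^{(\varepsilon)}\to\Sigma_{ij}^{(0)}$ as $\varepsilon\downarrow0$.*

PROOF. When $\varepsilon>0$, nothing is assumed about the increments of $\gamma_k^{-1}$. We therefore normalize by the sequence $\sigma_k$ that equals $\beta_k/\varepsilon$ if $\varepsilon>0$ and $\gamma_k$ if $\varepsilon=0$. In either case,

$$\frac{\gamma_k}{\sigma_k}\to1,\qquad \rho_k:=\frac{\beta_k}{\sigma_k}\to\varepsilon,\qquad \sigma_{k+1}^{-1}-\sigma_k^{-1}\to\varepsilon\bar\beta.\tag{2.4}$$

*The moment identity.* Let $C=A_{22}^{-1}A_{21}$. The expressions in parentheses in (1.1) and (1.2) equal $V_k-\Delta\hat\theta_k-A_{12}\hat r_k$ and $W_k-A_{22}\hat r_k$, respectively. Also, $\hat r_{k+1}-\hat r_k=(r_{k+1}-r_k)+C(\theta_{k+1}-\theta_k)$. Hence the column vector $Z_k=(\hat\theta_k,\hat r_k)$ satisfies

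$$Z_{k+1}=Z_k+D_kJ_k(U_k-MZ_k),\tag{2.5}$$

where

$$D_k=\begin{bmatrix}\beta_kI&0\\0&\sigma_kI\end{bmatrix},\qquad J_k=\begin{bmatrix}I&0\\ \rho_kC&(\gamma_k/\sigma_k)I\end{bmatrix},\qquad M=\begin{bmatrix}\Delta&A_{12}\\0&A_{22}\end{bmatrix}.$$

We identify a symmetric matrix $S$ of order $n+m$ with its three blocks $(S_{11},S_{12},S_{22})$, and set

$$N_k(S)=\begin{bmatrix}\beta_kS_{11}&\beta_kS_{12}\\ \beta_kS_{21}&\sigma_kS_{22}\end{bmatrix},\qquad T_\rho(S)=\begin{bmatrix}S_{11}&\rho S_{12}\\ S_{21}&S_{22}\end{bmatrix},$$

so that $N_k(S)D_k^{-1}=T_{\rho_k}(S)$. Define $S^k$ by $E[Z_kZ_k']=N_k(S^k)$. Its blocks are $\Sigma^k_{11}$, $\Sigma^k_{12}$ and $(\gamma_k/\sigma_k)\Sigma^k_{22}$, so it suffices to find the limit of $S^k$.

Take second moments in (2.5), using $E[Z_kU_k']=0$, and multiply on the left and on the right by $D_k^{-1}$. This gives

$$\begin{aligned}&D_k^{-1}\big(N_{k+1}(S^{k+1})-N_k(S^k)\big)D_k^{-1}\\&\qquad=J_k\big(\Gamma+MN_k(S^k)M'\big)J_k'-\operatorname{Sym}\big(J_kMT_{\rho_k}(S^k)\big).\end{aligned}\tag{2.6}$$

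For $ij=11,12,22$, let $(s_k,h_k)$ stand for $(\beta_k,\beta_k)$, $(\beta_k,\sigma_k)$, $(\sigma_k,\sigma_k)$, respectively. Block $ij$ of the left-hand side of (2.6) is

$$\frac{s_{k+1}S_{ij}^{k+1}-s_kS_{ij}^k}{s_kh_k}=\frac{S_{ij}^{k+1}-S_{ij}^k}{\alpha_{ij}^k}-\kappa_{ij}^kS_{ij}^k,$$

where

$$\alpha_{ij}^k=\frac{s_k}{s_{k+1}}\,h_k,\qquad \kappa_{ij}^k=\frac{s_{k+1}}{h_k}\,(s_{k+1}^{-1}-s_k^{-1}).$$

Thus (2.6) is exactly the recursion

$$S_{ij}^{k+1}=S_{ij}^k+\alpha_{ij}^k\big(J_k\Gamma J_k'-H_k(S^k)\big)_{ij},\qquad ij=11,12,22,\tag{2.7}$$

in which $H_k$ is the linear map on symmetric matrices given by

$$H_k(S)=\operatorname{Sym}\big(J_kMT_{\rho_k}(S)\big)-\begin{bmatrix}\kappa_{11}^kS_{11}&\kappa_{12}^kS_{12}\\ \kappa_{12}^kS_{21}&\kappa_{22}^kS_{22}\end{bmatrix}-J_kMN_k(S)M'J_k'.$$

*The limiting coefficients.* We have $s_k/s_{k+1}=1+s_k(s_{k+1}^{-1}-s_k^{-1})\to1$. Therefore each sequence $\alpha_{ij}^k$ is positive, tends to zero and has infinite sum. By Assumption 2.5 and (2.4), $(\kappa_{11}^k,\kappa_{12}^k,\kappa_{22}^k)\to(\bar\beta,\varepsilon\bar\beta,\varepsilon\bar\beta)$. The linear maps $N_k$ tend to zero. It follows that $J_k\to J^{(\varepsilon)}$ and $H_k\to H^{(\varepsilon)}$, where

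$$J^{(\varepsilon)}=\begin{bmatrix}I&0\\ \varepsilon C&I\end{bmatrix},\qquad H^{(\varepsilon)}(S)=\operatorname{Sym}\big(J^{(\varepsilon)}MT_\varepsilon(S)\big)-\bar\beta\begin{bmatrix}S_{11}&\varepsilon S_{12}\\ \varepsilon S_{21}&\varepsilon S_{22}\end{bmatrix}.$$

Since $J^{(0)}=I$ and

$$MT_0(S)=\begin{bmatrix}\Delta S_{11}+A_{12}S_{21}&A_{12}S_{22}\\ A_{22}S_{21}&A_{22}S_{22}\end{bmatrix},$$

the three blocks of $H^{(0)}(S)$ are the left-hand sides of (2.1)–(2.3). In particular, $H^{(0)}$ is block upper triangular, and its diagonal blocks are the maps

$$X\mapsto\bar\Delta X+X\bar\Delta',\qquad X\mapsto XA_{22}',\qquad X\mapsto A_{22}X+XA_{22}'.\tag{2.8}$$

The negatives of these maps are Hurwitz, because the flows they generate, namely $e^{-t\bar\Delta}Xe^{-t\bar\Delta'}$, $Xe^{-tA_{22}'}$ and $e^{-tA_{22}}Xe^{-tA_{22}'}$, tend to zero as $t\to\infty$. This is true whether or not $X$ is required to be symmetric. The maps (2.8) are thus invertible, and (2.1)–(2.3) has exactly one solution.

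*Convergence.* Lemma A.1 in the Appendix provides a neighborhood $\mathcal N$ of $H^{(0)}$, made up of invertible maps, such that a recursion of the form (2.7) converges whenever $\lim_kH_k\in\mathcal N$. Since $H^{(\varepsilon)}$ is a polynomial in $\varepsilon$, it lies in $\mathcal N$ for all $\varepsilon$ in some interval $[0,\varepsilon_0)$. For these values, the lemma gives

$$\lim_kS^k=\big(H^{(\varepsilon)}\big)^{-1}\big(J^{(\varepsilon)}\Gamma(J^{(\varepsilon)})'\big).\tag{2.9}$$

The right-hand side is continuous on $[0,\varepsilon_0)$, and at $\varepsilon=0$ it is the solution of (2.1)–(2.3). □

REMARK 2.7. Formula (2.9) gives the limit explicitly for positive $\varepsilon$ as well, and shows that it is a rational function of $\varepsilon$. The proof uses independence only through $E[Z_kU_k']=0$, and it does not use the monotonicity of the step-sizes.

Konda and Tsitsiklis interpret $\Sigma_{11}^{(0)}$ as the asymptotic covariance of an idealized algorithm that solves the noisy fast equation exactly at every step:

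$$\bar\theta_{k+1}=\bar\theta_k+\beta_k(b_1-A_{11}\bar\theta_k-A_{12}\bar r_k+V_k),\qquad A_{22}\bar r_k=b_2-A_{21}\bar\theta_k+W_k.$$

Here $(\bar\theta_0,\theta_0,r_0)$ is square integrable and independent of the noise. Applying Theorem 2.6 to the two algorithms together proves this interpretation, and shows in addition that their iterates are close in mean square.

THEOREM 2.8. *Suppose that Assumptions 2.1–2.5 hold and that $\varepsilon=0$. Then*

$$\beta_k^{-1}E[(\bar\theta_k-\theta^*)(\bar\theta_k-\theta^*)']\to\Sigma_{11}^{(0)}\qquad\text{and}\qquad\beta_k^{-1}E[|\theta_k-\bar\theta_k|^2]\to0.$$

PROOF. Let $K=A_{12}A_{22}^{-1}$, $P=[\,I\ \ {-K}\,]$ and $\xi_k=PU_k=V_k-KW_k$. Note that $PM=[\,\Delta\ \ 0\,]$. Multiplying the equation $H^{(0)}(S)=\Gamma$ by $P$ on the left and by $P'$ on the right, we find

$$\bar\Delta\Sigma_{11}^{(0)}+\Sigma_{11}^{(0)}\bar\Delta'=E[\xi_k\xi_k'].\tag{2.10}$$

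Substituting for $\bar r_k$ in the idealized algorithm, and using $\Delta\theta^*=b_1-Kb_2$, gives

$$\bar\theta_{k+1}=\bar\theta_k+\beta_k\big(\xi_k-\Delta(\bar\theta_k-\theta^*)\big).\tag{2.11}$$

Now view (1.1), (2.11) and (1.2) as one two-time-scale iteration, with slow variable $(\theta_k,\bar\theta_k)$ and fast variable $r_k$. For this iteration, the roles of $\theta^*$, $\Delta$ and $\xi_k$ are played by $(\theta^*,\theta^*)$, $\operatorname{diag}(\Delta,\Delta)$ and $(\xi_k,\xi_k)$, and Assumptions 2.1–2.5 still hold. By Theorem 2.6, the second moment matrix of $\beta_k^{-1/2}(\theta_k-\theta^*,\bar\theta_k-\theta^*)$ has a limit.

By (2.10) for the enlarged iteration, each of the four $n\times n$ blocks of this limit solves $\bar\Delta X+X\bar\Delta'=E[\xi_k\xi_k']$. The only solution is $\Sigma_{11}^{(0)}$. All four blocks are therefore equal to $\Sigma_{11}^{(0)}$, which gives both assertions. □

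**3. Asymptotic normality.** The mean square estimate in Theorem 2.8 reduces asymptotic normality to the classical Lindeberg argument for (2.11). We include that argument in order to recover Theorem 4.1 of Konda and Tsitsiklis (2004).

THEOREM 3.1. *Suppose that Assumptions 2.1–2.5 hold and that $\varepsilon=0$. If the $U_k$ are identically distributed or, more generally, if $\{|U_k|^2\}$ is uniformly integrable, then the law of $\beta_k^{-1/2}\hat\theta_k$ converges weakly to $N(0,\Sigma_{11}^{(0)})$.*

PROOF. By Theorem 2.8, it is enough to treat $X_k=\beta_k^{-1/2}(\bar\theta_k-\theta^*)$. From (2.11) and $\beta_k/\beta_{k+1}=1+\bar\beta\beta_k+o(\beta_k)$, we obtain

$$X_{k+1}=\Phi_kX_k+\beta_k\beta_{k+1}^{-1/2}\xi_k,\qquad\Phi_k=(\beta_k/\beta_{k+1})^{1/2}(I-\beta_k\Delta)=I-\beta_k\bar\Delta+o(\beta_k).$$

By (A.1), there are an operator norm, a constant $a>0$ and an index $k_0$ such that $\|\Phi_k\|\le1-a\beta_k$ for $k\ge k_0$. Hence, for some constant $c$,

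$$X_k=\Phi_{k-1}\cdots\Phi_{k_0}X_{k_0}+\sum_{j=k_0}^{k-1}G_{kj}\xi_j,\qquad |G_{kj}|^2\le c\beta_j\pi_{kj},\qquad\pi_{kj}=\prod_{l=j+1}^{k-1}(1-a\beta_l),$$

where the matrices $G_{kj}$ are deterministic. The first term tends to zero in mean square, so the covariance of the sum tends to $\Sigma_{11}^{(0)}$.

Since $a\beta_j\pi_{kj}=\pi_{kj}-\pi_{k,j-1}$, we have $\sum_j|G_{kj}|^2\le c/a$. Since $\beta_j\to0$ and $\lim_k\pi_{kj}=0$ for each $j$, we also have $\mu_k:=\max_j|G_{kj}|\to0$. For every $\delta>0$, uniform integrability then yields

$$\sum_{j=k_0}^{k-1}E\big[|G_{kj}\xi_j|^2;\ |G_{kj}\xi_j|>\delta\big]\le\frac ca\,\sup_jE\big[|\xi_j|^2;\ \mu_k|\xi_j|>\delta\big]\to0.$$

The Lindeberg–Feller theorem [van der Vaart (1998), Proposition 2.27] states that sums of independent centered vectors that satisfy this condition, and whose covariances tend to $\Sigma$, converge in law to $N(0,\Sigma)$. This completes the proof. □

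REMARK. Identical distribution is specified in the abstract of Konda and Tsitsiklis (2004), though not in their Assumption 2.1. Some such condition is needed for normality. For example, take $n=m=1$, $A_{11}=A_{22}=1$, $A_{12}=A_{21}=b_1=b_2=0$ and $\beta_k=1/(k+1)$. Let $V_k=\pm(k+1)$ with probability $1/(2(k+1)^2)$ each, and $V_k=0$ otherwise. Then $\Sigma_{11}^{(0)}=1$. However, with probability 1 only finitely many $V_k$ are nonzero, so that $\sqrt k\,\theta_k=k^{-1/2}\sum_{j<k}V_j\to0$.

## APPENDIX: AUXILIARY RESULTS

**A.1. Lyapunov norms.** We recall a standard fact. If $-B$ is Hurwitz, then there are a vector norm and a constant $a>0$ for which the induced operator norm satisfies

$$\|I-tB\|\le1-2at\qquad\text{for all sufficiently small }t\ge0.\tag{A.1}$$

Indeed, $Q=\int_0^\infty e^{-sB'}e^{-sB}\,ds$ is positive definite and satisfies $B'Q+QB=I$. With $\|x\|^2=x'Qx$, we get $\|(I-tB)x\|^2=\|x\|^2-t|x|^2+t^2\|Bx\|^2$, and (A.1) follows from the equivalence of norms.

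**A.2. Linear iterations with several step-sizes.** Let $\mathcal X=\mathcal X_1\times\cdots\times\mathcal X_p$ be a product of finite-dimensional real vector spaces. We study the deterministic recursion

$$x_i^{k+1}=x_i^k+\alpha_i^k\,(g_k-H_kx^k)_i,\qquad i=1,\dots,p,\tag{A.2}$$

under two conditions:

1. The vectors $g_k$ converge to $g$, and the linear maps $H_k$ converge to $H$.
2. For each $i$, we have $\alpha_i^k>0$, $\lim_k\alpha_i^k=0$ and $\sum_k\alpha_i^k=\infty$.

No relation between the step-sizes of different blocks is required.

LEMMA A.1. *Let $H^{(0)}$ be a block upper triangular linear map on $\mathcal X$ such that every $-H_{ii}^{(0)}$ is Hurwitz. Then $H^{(0)}$ has a neighborhood $\mathcal N$, consisting of invertible maps, such that every recursion (A.2) satisfying conditions 1 and 2 with $H\in\mathcal N$ converges to $H^{-1}g$.*

PROOF. By (A.1), we can choose norms $\|\cdot\|_i$ on the $\mathcal X_i$ and a common $a>0$ such that $\|I-tH_{ii}^{(0)}\|_i\le1-2at$ for small $t\ge0$. Give $\mathcal X$ the norm $\|x\|=\max_i\|x_i\|_i$, and let $\Lambda$ be the block diagonal part of $H^{(0)}$.

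Replacing each $\|\cdot\|_i$ by $w^i\|\cdot\|_i$ multiplies the operator norm of block $ij$ by $w^{i-j}$. This leaves the diagonal bounds unchanged, while the nonzero blocks of $H^{(0)}-\Lambda$ all have $i<j$. Taking $w$ large, we may therefore assume that $\|H^{(0)}-\Lambda\|<a$. Let $\mathcal N$ be the set of invertible maps $H$ with $\|H-\Lambda\|<a$. It is open and contains $H^{(0)}$.

Suppose that $H\in\mathcal N$. Put $e^k=x^k-H^{-1}g$ and $\eta_k=g_k-H_kH^{-1}g$. Then $\eta_k\to0$ and

$$e_i^{k+1}=(I-\alpha_i^kH_{ii}^{(0)})e_i^k+\alpha_i^k\big(\eta_k-(H_k-\Lambda)e^k\big)_i.$$

For all large $k$, we have $\|H_k-\Lambda\|\le a$, $\|\eta_k\|\le a$ and $2a\alpha_i^k\le1$, and

$$\|e_i^{k+1}\|_i\le(1-2a\alpha_i^k)\|e_i^k\|_i+2a\alpha_i^k\,u_k,\qquad u_k=\frac{\|e^k\|}{2}+\frac{\|\eta_k\|}{2a}.\tag{A.3}$$

The right-hand side is a convex combination of two numbers that are at most $\max(\|e^k\|,1)$. Hence $\|e^{k+1}\|\le\max(\|e^k\|,1)$, and $\ell=\limsup_k\|e^k\|$ is finite.

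Fix any $u>\ell/2$. Eventually $u_k\le u$, and from then on (A.3) gives

$$\|e_i^{k+1}\|_i-u\le(1-2a\alpha_i^k)\big(\|e_i^k\|_i-u\big).$$

Because $\sum_k\alpha_i^k=\infty$, it follows that $\limsup_k\|e_i^k\|_i\le u$ for every $i$, that is, $\ell\le u$. Thus $\ell\le\ell/2$, and $\ell=0$. □
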